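\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\w}{\mathfrak w}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{On tree unitarity of spin-1 massive particles coupled to Chern-Simons fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all tree-unitary theories of finitely many vectors, scalars and fermions in 3 dimensions, allowing Chern-Simons gauge fields, parity violation and local interactions with any number of derivatives. They are the power-counting renormalizable Yang-Mills-Chern-Simons-Higgs theories, with possible abelian St\"uckelberg masses. This decides which models of a charged massive vector can be repaired by non-minimal couplings or by further matter fields.
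\end{abstract}
\maketitle

In Ref.~\cite{DFHP}, Del Cima, Franco, Helay\"el-Neto and Piguet argue that a massive charged vector coupled to a gauge field in 3 dimensions, as in the model of Ref.~\cite{Gomes}, cannot be fundamental. Their evidence is a squared Compton amplitude growing as $s^2$, against a unitarity bound $s\ln s$, for the minimal and the magnetic couplings \cite{DelCima}. This leaves open whether other couplings, or other particles, can restore the bound. Our purpose is to give a necessary and sufficient condition for tree unitarity, valid for any finite set of particles of spin at most 1, for arbitrary local interactions and for any number of external legs.

In 4 dimensions the corresponding theorem is due to Cornwall, Levin and Tiktopoulos \cite{CLT} and to Llewellyn Smith \cite{LS}. It has been rederived on shell \cite{LiuYin}, extended at four points to general cubic couplings \cite{Trott}, and made explicit at all multiplicities \cite{JKZ}. From Refs.~\cite{CLT,JKZ} we take the idea of passing to St\"uckelberg variables once a Lie algebra has been found. Ref.~\cite{Trott} shows that a partial cancellation already yields such an algebra. These results do not carry over to 3 dimensions, where a massive vector has one polarization, gauge fields need not have quanta, and four-point amplitudes may grow linearly with the energy. Indeed, topologically massive Yang-Mills theory \cite{DJT} has no Higgs particle, and yet its amplitudes are well behaved, as Hang, He and Shen have shown in detail \cite{HHS}. To our knowledge, the 3-dimensional literature treats particular models and contains no converse theorem.

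Let us first fix the class of theories. The metric is $(+,-,-)$ and $(a\times b)^\mu=\epsilon^{\mu\nu\rho}a_\nu b_\rho$, so that the usual vector identities hold. There is a gauge field $A^r_\mu$ for a finite-dimensional real Lie algebra $\h$, which may be zero or non-compact. There are finitely many real vectors $W^a_\mu$, real scalars $\phi^i$ and Majorana fermions $\psi$, all in orthogonal representations of $\h$. We collect the vector fields into $V^M=(A^r,W^a)$, with values in the vector space $\g=\h\oplus\w$ with basis $X_M$. The Lagrangian is
\begin{align}
\cL&=\cL_{CS}+\tfrac12W^a\cdot W^a+\tfrac12(D_A\phi)^2+\tfrac i2\bar\psi\gamma\cdot D_A\psi+\cL_{\rm mass}+\cL_{\rm int},\label{L}\\
\cL_{CS}&=\tfrac12K_{MN}V^M\cdot(\partial\times V^N)+\tfrac16f_{MNP}V^M\cdot(V^N\times V^P).\nonumber
\end{align}
Here $K$ is a non-degenerate symmetric form of any signature and $f$ is a 3-form, both $\h$-invariant. Gauge invariance fixes $f(x,y,z)=K(xy,z)$ for $x\in\h$, where $xy$ denotes the action of $\h$ on $\g$. The term $\cL_{\rm mass}$ gives real masses to $\phi$ and $\psi$. The interaction $\cL_{\rm int}$ is any gauge- and Lorentz-invariant sum of monomials in the field strength $F(A)$, in $W,\phi,\psi$, and in their covariant derivatives. We call the number of such factors the \emph{order} of a monomial. It is at least 3, and there are finitely many terms of each order. Parity is not assumed.

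Put $\Theta=-K^{-1}$ and choose the orthonormal basis of $\w$ so that $\Theta^{ab}=m_a\delta^{ab}$. The free vector equations read
\begin{equation}
\partial\times V^M=\Theta^{Ma}W^a,\qquad \partial\cdot W^a=0.\label{free}
\end{equation}
Thus each $W^a$ describes one particle, which we call a vector. For $m_a\neq0$ it is a self-dual field \cite{TPvN} of mass $|m_a|$, whose spin $\pm1$ is fixed by the sign of $m_a$. For $m_a=0$ it is a photon.

Maxwell and Yang-Mills terms are included in (\ref{L}), because $-\frac12(\partial\times Z)^2$ arises from $B\cdot(\partial\times Z)+\frac12B^2$ on eliminating an auxiliary vector $B$, and likewise with covariant curls. For example, a Proca or Maxwell-Chern-Simons-Proca field $Z$ with Proca mass $M$ becomes the pair $W=(MZ,B)$. Its two signed masses obey
\begin{equation}
m_+m_-=-M^2.\label{proca}
\end{equation}

We take the high-energy limit at fixed generic angles: $p_j=Ek_j+O(1/E)$, with $k_j$ null and no internal momentum null. All momenta are counted as incoming. Following Ref.~\cite{CLT}, we call the theory \emph{tree-unitary} if no tree amplitude grows faster than its mass dimension indicates:
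\begin{equation}
\cM_n=O(E^{3-n/2}),\qquad n\ge4.\label{TU}
\end{equation}
Since tree amplitudes behave as powers, the case $n=4$ is the bound of Ref.~\cite{DFHP} at fixed angle.

Finally, define a bracket on $\g$ by $K([x,y],z)=f(x,y,z)$, and write $[X_M,X_N]=f_{MN}{}^PX_P$. Let $\R^N$ be the orthogonal sum of $\w$ and the space of scalars, with index $I=(a,i)$. Let $v_a\in\R^N$ be the $a$-th unit vector and $v_r=0$. A change of $f_{abc}$ can be traded for a term in $\cL_{\rm int}$; we fix this freedom in Lemma 2 below.

\medskip
\noindent\textbf{Theorem.} \emph{For any theory (\ref{L}) the following statements hold.}

\emph{(i) If the four-vector amplitudes are $o(E^3)$, then $\g$ is a Lie algebra.}

\emph{(ii) If all four-point amplitudes with at least two vectors are $o(E^2)$, then the action of $\h$ extends to an action of $\g$. It acts on $\R^N$ by Euclidean motions, $\delta_M\Phi=T_M\Phi+v_M$, and on the fermions by rotations $S_M$.}

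\emph{(iii) The theory is tree-unitary if and only if a local $\h$-covariant field redefinition, given by a formal power series in the fields, turns it into the unitary-gauge form of}
\begin{equation}
\cL_{CS}+\tfrac12\big|\partial\Phi+V^M(T_M\Phi+v_M)\big|^2+\tfrac i2\bar\Psi\gamma\cdot(\partial+V^MS_M)\Psi-U(\Phi)-\tfrac12\bar\Psi Y(\Phi)\Psi.\label{std}
\end{equation}
\emph{Here $\g$ is a Lie algebra acting as in (ii), the last two terms are $\g$-invariant, and $U$, $Y$ are polynomials with $\deg U\le6$ and $\deg Y\le2$.}
\medskip

We shall use the standard facts that tree amplitudes are unchanged by local field redefinitions \cite{CWZ}, by the choice of gauge in the propagators, and by gauge transformations of the external waves. A term of order $n$ which vanishes by the free equations can be removed by a covariant redefinition, at the price of terms of higher order. In particular, $F(A)$ can always be eliminated through (\ref{free}), and covariant derivatives may be treated as commuting. The remaining fields lie in completely reducible representations, so all such reductions can be made $\h$-invariantly.

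For a particle of signed mass $m$ we use spinor variables (cf.\ Ref.~\cite{ALY}), $p_{\alpha\beta}=\xi_{(\alpha}\bar\xi_{\beta)}$, with the bracket oriented so that $\br{\xi\bar\xi}=2im$. The wave functions of a scalar, a fermion and a vector are $1$, $\xi_\alpha$ and $\varepsilon_{\alpha\beta}=\xi_\alpha\xi_\beta$, and we assign them $\sigma=0,\frac12,1$. At high energy the phases can be chosen so that
\[
\xi,\ \bar\xi=\lambda+O(E^{-1/2}),\qquad \lambda_\alpha\lambda_\beta=Ek_{\alpha\beta},\qquad\varepsilon=p+O(1).
\]
Modulo its free equations, the derivatives of a field are spanned by their totally symmetric spinor components. These correspond to the linearly independent symmetrized products $\xi^{2\sigma+l}\bar\xi^{\,l}$. Hence a term of order $n$ is determined, up to total derivatives and removable terms, by its \emph{contact amplitudes}. These are Lorentz-invariant polynomials with $\deg_{\xi_j}-\deg_{\bar\xi_j}=2\sigma_j$, taken modulo the ideal generated by the $n+3$ relations
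\begin{equation}
\br{\xi_j\bar\xi_j}=2im_j,\qquad \sum_jp_j=0.\label{rel}
\end{equation}
We abbreviate $\br{ij}=\br{\xi_i\xi_j}$. The first lemma shows that contact terms with many derivatives cannot conspire to imitate a slower growth.

\medskip
\noindent\textbf{Lemma 1.} \emph{Let $n\ge4$, let $C\ne0$ be a contact amplitude, and let $2d$ be the least degree of a polynomial representing it. Then $d\ge\sum_j\sigma_j$, and $C$ grows exactly as $E^d$ at generic angles.}
\medskip

\emph{Proof.} The inequality follows from the weights. We show that the relations (\ref{rel}) with all $m_j=0$ generate a prime ideal $I_0$. (This belongs to the known geometry of quiver moment maps \cite{CB}, but a direct proof is short.)

Every component of the zero set ${\cal Z}\subset\mathbb C^{4n}$ has dimension at least $3n-3$. The pairs $(\xi,\bar\xi)$ over a null momentum $p$ form a set of dimension 1 if $p\neq0$, and of dimension 2 if $p=0$. Suppose that exactly $l$ momenta are non-zero. If they are collinear, this part of $\cal Z$ has dimension at most $2l+2(n-l)=2n<3n-3$. Otherwise, the tangent planes to the light cone at two of them span $\mathbb C^3$. Momentum conservation then imposes three independent conditions, and the dimension is $2n+l-3$.

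So $\cal Z$ is a complete intersection, the non-collinear part with $l=n$ is dense in it, and the Jacobian has full rank there. It follows that $I_0$ is radical \cite{Eisenbud}. On this dense part $(\xi_j,\bar\xi_j)=(z_j\lambda_j,\lambda_j/z_j)$, where the rows of the $2\times n$ matrix $\lambda$ are a basis of an isotropic plane in $\mathbb C^n$. By Witt's theorem, $O(n,\mathbb C)$ is transitive on such bases. The reflection $\lambda_1\to-\lambda_1$ can be absorbed in $z_1$. The dense part is thus an image of the connected group $SO(n,\mathbb C)\times(\mathbb C^*)^n$, and $I_0$ is prime.

Now take a representative of $C$ of least degree. By projection we may keep it Lorentz invariant and of the right weights. Its top homogeneous part $C_0$ does not lie in $I_0$, since otherwise we could subtract the same combination of the massive relations and lower the degree. So $C_0$ does not vanish identically on $\cal Z$. Whether it vanishes at a point of the dense part depends only on the momenta. The physical null configurations form a real submanifold of full dimension, and are therefore Zariski dense. Hence $C=C_0(\lambda,\lambda)+O(E^{d-1})$ has a non-zero leading term. \hfill$\square$

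\medskip
\noindent\textbf{Lemma 2.} \emph{After a field redefinition and a choice of $f_{abc}$, $\cL$ agrees up to terms of order at least 4 with}
\begin{equation}
\cL_*=\cL_{CS}+\tfrac12\big|\partial\phi+V^M(T_M\phi+v_M)\big|^2+\tfrac i2\bar\psi\gamma\cdot(\partial+V^MS_M)\psi-U(\phi)-\tfrac12\bar\psi Y(\phi)\psi.\label{star}
\end{equation}
\emph{Here $\phi$ is regarded as a vector in $\R^N$. The matrices $T_M,S_M$ are real and antisymmetric, $T_r,S_r$ are the given generators of $\h$, all couplings are $\h$-invariant, and}
\begin{equation}
T_Mv_N-T_Nv_M=f_{MN}{}^Pv_P.\label{tors}
\end{equation}

\emph{Proof.} For $n=3$ the products $p_i\cdot p_j$ are constants. For any $i\ne j$, a product of momentum matrices is then a combination of $1,p_i,p_j,p_ip_j$. Using $p_i\xi_i\propto m_i\xi_i$, every invariant becomes a polynomial in the $\br{ij}$ and in $x_i=\br{\xi_i|p_{i+1}|\xi_i}$. The Schouten identity expresses $x_1x_2$ as a constant multiple of $\br{12}^2$, and $x_1\br{23}$ as a constant multiple of $\br{12}\br{13}$.

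Up to permutations, only the monomials $\br{12}^{l_1}\br{23}^{l_2}\br{31}^{l_3}$ and $x_1^{l_1}\br{12}^{l_2}\br{13}^{l_3}$ remain, one for each triple $(\sigma_1,\sigma_2,\sigma_3)$. No division by masses or mass differences was needed. Every cubic interaction thus reduces to
\[
W\cdot(W\times W),\qquad \phi\,W\cdot W,\qquad W\cdot\phi\,\partial\phi,\qquad W\cdot\bar\psi\gamma\psi,\qquad \phi\bar\psi\psi,\qquad\phi^3.
\]
In the third of these, the part symmetric in the scalars is removable, since $\partial\cdot W=0$. The six coefficients define, in turn, $f_{abc}$, $(T_b)_{ai}=(T_a)_{bi}$, $(T_a)_{ij}$, $S_a$, the linear part of $Y$ and the cubic part of $U$. The block $(T_a)_{cb}$ does not occur in (\ref{star}). We set it equal to $\frac12(f_{ab}{}^c-f_{bc}{}^a+f_{ca}{}^b)$, which is antisymmetric in $b,c$ and gives (\ref{tors}). \hfill$\square$
\medskip

We now prove the theorem. Fix a generic vector $\zeta$. For a vector of species $a$, with plane wave $e^{-ip\cdot x}$, Eq.~(\ref{free}) is solved by $W^b=\delta^{ab}\varepsilon=\widetilde V^b-ip\,\pi^b$ and $A^r=\widetilde V^r$, where
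\begin{equation}
\widetilde V^M=-i\Theta^{Ma}\,\frac{\zeta\times\varepsilon}{\zeta\cdot p}=O(1),\qquad
\pi^b=i\delta^{ab}\,\frac{\zeta\cdot\varepsilon}{\zeta\cdot p}=i\delta^{ab}+O(1/E).\label{wave}
\end{equation}
This is checked with $p\cdot\varepsilon=0$ and $-ip\times\varepsilon=m_a\varepsilon$.

\emph{Proof of (i).} We compute the amplitude of $\cL_*$ for four vectors $a,b,c,d$, with $A$ in the Landau gauge. There is no four-vector vertex, and scalar exchange is $O(E^2)$. Legs 1 and 2 produce the current
\[
j_M=f_{MNP}V_1^N\times V_2^P=f_{Mab}\,p_1\times p_2+O(E),
\]
of momentum $q=p_1+p_2$. Legs 3 and 4 produce a similar current $j'$. We have $q\cdot j=O(E^2)$, by (\ref{free}) and the identity $\partial\cdot(V_1\times V_2)=V_2\cdot(\partial\times V_1)-V_1\cdot(\partial\times V_2)$. The longitudinal exchange, proportional to $(q\cdot j_a)(q\cdot j'_a)/q^2$, is therefore $O(E^2)$.

The transverse field created by $j$ is $-i\Theta\,q\times j/q^2$, up to relative corrections $O(1/E)$. For null momenta,
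\[
q\times(p_1\times p_2)=\tfrac12q^2(p_1-p_2),\qquad (p_3\times p_4)\cdot(p_1-p_2)=2\,p_1\cdot(p_2\times p_3).
\]
Adding the three channels, we obtain
\begin{equation}
\cM_*=-iJ_{abcd}\;p_1\cdot(p_2\times p_3)+O(E^2),\qquad
J_{abcd}=\Theta^{MN}\big(f_{Mab}f_{Ncd}+f_{Mbc}f_{Nad}+f_{Mca}f_{Nbd}\big).\label{jac}
\end{equation}
The full amplitude is $\cM_*+C$. By Lemma 1, a non-zero $C$ grows at least as $E^4$. The hypothesis therefore forces $C=0$ and $J_{abcd}=0$.

Up to a sign, $J$ is the totally antisymmetric form $K([[x,y],z]+{\rm cyclic},\,\cdot\,)$. It also vanishes when one argument lies in $\h$, because $\h$ acts by derivations of the bracket. So the Jacobi identity holds. \hfill$\square$

\emph{Proof of (ii).} By (i) we may introduce St\"uckelberg fields. Put $g=\exp(\pi^aX_a)$ and $\omega=g^{-1}dg$, and replace $V$ by $g^{-1}Vg+\omega$ in (\ref{star}). This changes $\cL_{CS}$ by a total derivative at each order in $\pi$. The result is a gauge theory of $\g$ whose unitary gauge, $\pi=0$, is $\cL_*$. We use instead the gauge $\partial\cdot V^M=0$, with the external waves (\ref{wave}). Then $V$ does not mix with $\pi$, and its propagator is $O(1/E)$.

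Give weight $w=0$ to $\pi,\phi$, weight $\frac12$ to $V,\psi$, and weight 1 to a derivative. Propagators are $O(E^{2w-2})$ and external waves are $O(E^w)$. A tree with vertices of weights $w_v$ is thus $O(E^{2+\sum(w_v-2)})$. All vertices have $w_v\le2$, and those containing $V$, $U$ or $Y$ have $w_v<2$. Hence $\cM_*=O(E^2)$. Up to a factor $i$ for each vector, its $E^2$ term is the amplitude of the massless sigma model
\[
\tfrac12|\vartheta_\mu|^2+\tfrac i2\bar\psi\gamma^\mu(\partial_\mu+\omega^M_\mu S_M)\psi,\qquad
\vartheta=d\phi+\omega^M(T_M\phi+v_M).
\]

We must show the vanishing of
\[
R_{MN}=[T_M,T_N]-f_{MN}{}^PT_P,\qquad G_{MN}=[S_M,S_N]-f_{MN}{}^PS_P .
\]
Components with an index in $\h$ vanish by $\h$-invariance. By the Maurer-Cartan equation, the fermion connection has curvature $\frac12G_{MN}\omega^M\wedge\omega^N$. For $\Omega=\omega^MT_M$, the same equation and (\ref{tors}) give
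\[
d\Omega+\Omega\wedge\Omega=\tfrac12R_{MN}\,\omega^M\wedge\omega^N,\qquad
d\vartheta+\Omega\wedge\vartheta=\tfrac12(R_{MN}\phi)\,\omega^M\wedge\omega^N .
\]
The torsion vanishes along the submanifold $\phi=0$, so there $\Omega$ equals the Levi-Civita connection of the metric $|\vartheta|^2$. Pulling back the curvature to this submanifold, we find that the Riemann tensor at the origin has ${\cal R}_{IJab}=(R_{ab})_{IJ}$.

Pass to normal coordinates $y^I$ and to the radial gauge for the fermions. As is well known for sigma models (see, e.g., Ref.~\cite{CHP}), the cubic vertices disappear and the quartic ones are
\[
-\tfrac16{\cal R}_{IKJL}\,y^Ky^L\,\partial y^I\cdot\partial y^J+\tfrac i4\,y^a\partial_\mu y^b\,\bar\psi\gamma^\mu G_{ab}\psi .
\]
With $s,t,u=(p_1+p_2)^2,(p_1+p_3)^2,(p_1+p_4)^2$, the bosonic amplitude is
\[
\tfrac13\big[s({\cal R}_{1324}+{\cal R}_{1423})+t({\cal R}_{1234}+{\cal R}_{1432})+u({\cal R}_{1243}+{\cal R}_{1342})\big]
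=\tfrac12(t-u)\,{\cal R}_{1234}+{\rm const}\cdot s,
\]
by the first Bianchi identity. The amplitude for two vectors $a,b$ and two fermions is a non-zero multiple of $G_{ab}\br{\lambda_3|p_1-p_2|\lambda_4}$.

Let legs 1 and 2 be the vectors $a,b$. Since $\cM_*=O(E^2)$, the hypothesis requires the contact amplitude to be $O(E^2)$ as well. By Lemma 1, it then vanishes unless legs 3 and 4 are scalars. In that case it is a multiple of $\br{12}^2$, whose leading term is proportional to $s$. It can cancel neither the $t-u$ term nor the fermionic term. Therefore $R_{ab}=G_{ab}=0$, which together with (\ref{tors}) proves (ii). \hfill$\square$

\emph{Proof of (iii).} Given the action in (ii), put $\Phi=g\phi$, using the affine action, and $\Psi=g\psi$. Since $\Phi=\phi+\pi^av_a+\dots$, this is an invertible change of variables. It turns the St\"uckelberg form of $\cL_*$ into (\ref{std}), where $U$ and $\bar\Psi Y\Psi$ are for the moment $\g$-invariant formal series.

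We keep the same gauge, and now assign dimension $\Delta=\frac12$ to $\Phi$ and $\Delta=1$ to $V$, $\Psi$ and $\partial$. Propagators are $O(E^{2\Delta-3})$ and external waves are $O(E^{\Delta-1/2})$. An $n$-point tree with vertices of dimensions $\Delta_v$ is therefore
\begin{equation}
O\big(E^{\,3-n/2+\sum_v(\Delta_v-3)}\big).\label{pc}
\end{equation}
If $\deg U\le6$ and $\deg Y\le2$, all vertices have $\Delta_v\le3$, and (\ref{TU}) holds. This proves sufficiency.

Conversely, assume (\ref{TU}), so that (i) and (ii) apply. We prove two statements by induction on $n\ge4$. First, $\cL$ can be brought to the form $\cL_*$ plus terms of order at least $n$. Second, all vertices of the corresponding Lagrangian (\ref{std}) with fewer than $n$ fields have $\Delta_v\le3$. For $n=4$ this is Lemma 2.

Assume both statements for $n$. An $n$-point tree containing an $n$-field vertex consists of that vertex alone. By (\ref{pc}),
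\[
\cM_n=C+{\cal V}_n+O(E^{3-n/2}),
\]
where $C$ is the contact amplitude of the remainder, and ${\cal V}_n$ is the $n$-field vertex from $U$ and $Y$. Since ${\cal V}_n=O(E)$, tree unitarity gives $C=O(E)$. By Lemma 1, $C$ has degree at most 2 in the spinors. The only such invariants are a constant, for $n$ scalars, and $\br{ij}$, for two fermions and $n-2$ scalars. Both can be absorbed into $U(\phi)$ and $Y(\phi)$, without changing the vertices with fewer than $n$ fields. The rest of the order-$n$ remainder is removable, so now $C=0$.

By (\ref{wave}), every component of $\Phi$ is excited with a finite non-zero coefficient by one external scalar or vector. The leading terms of ${\cal V}_n$ are thus, up to phases, the Taylor coefficients $\partial^nU(0)$ and $\br{ij}\,\partial^{n-2}Y(0)$. They behave as $E^0$ and $E^1$. Eq.~(\ref{TU}) forces the former to vanish if $n\ge7$, and the latter if $n\ge5$. This completes the induction. The successive redefinitions have increasing order, so their composition exists as a formal series. \hfill$\square$

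The algebra $\g$ in the theorem need not be compact or reductive, and one may wonder whether (\ref{std}) hides theories of a new kind. The next statement shows that it does not. Its last step is the equivalence between Yang-Mills and non-semisimple Chern-Simons gaugings found by Nicolai and Samtleben \cite{NS}.

\medskip
\noindent\textbf{Proposition.} \emph{Every theory (\ref{std}) has the tree amplitudes of a power-counting renormalizable gauge theory with algebra $\mathfrak s\oplus\mathfrak z$, where $\mathfrak s$ is compact semisimple and $\mathfrak z$ is abelian. Each simple factor acts linearly and has a Chern-Simons term, a Yang-Mills term of the physical sign, or both. The abelian fields have Chern-Simons terms and may also shift scalars.}
\medskip

\emph{Proof.} Let $\mathfrak k\subset\h$ be the kernel of the action $(T,v,S)$. Its $K$-orthogonal space $\mathfrak k^\perp$ is an ideal. The waves (\ref{wave}) and the matter sources in the $V$-equation take values in $\mathfrak k^\perp$, and hence so does the perturbative Landau-gauge solution. Components in $\mathfrak k\cap\mathfrak k^\perp$ drop out of the action. We may therefore replace $\g$ by $\mathfrak k^\perp/(\mathfrak k\cap\mathfrak k^\perp)$, on which $K$ is non-degenerate and the action is faithful. (This may trade a photon for its dual scalar.)

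Let $\mathfrak t$ be the abelian ideal of pure translations, on which $T=S=0$, and let $\mathfrak r$ be the radical of $\g$. The quotient $\g/\mathfrak t$ is compact. So a Levi subalgebra $\mathfrak s$ is compact, and $[\g,\mathfrak r]\subset\mathfrak t$.

For $z\in\mathfrak r$, the map ${\rm ad}\,z$ sends $\g$ into $\mathfrak t$, where it acts by the antisymmetric matrix $T_z$. The sum of its generalized eigenspaces with non-zero eigenvalue is thus $[z,\mathfrak t]$. Since ${\rm ad}\,z$ is $K$-skew, $K$ is non-degenerate on that sum. But $K([z,x],y)=K(z,[x,y])=0$ for $x,y\in\mathfrak t$. Hence $[\mathfrak r,\mathfrak t]=0$.

For $z,z'\in\mathfrak r$, the commutator is the translation by $T_zv_{z'}-T_{z'}v_z$. This vector is annihilated by $T_z$ and $T_{z'}$, so it is orthogonal to their ranges and must vanish. Thus $\mathfrak r$ is abelian. It splits as $\mathfrak z\oplus\mathfrak n$, with $\mathfrak z$ central and $\mathfrak n=[\mathfrak s,\mathfrak r]\subset\mathfrak t$. Invariance gives $K(\mathfrak n,\mathfrak r)=K(\mathfrak z,\mathfrak s)=0$. Therefore $K$ identifies $\mathfrak n$ with the dual of an ideal $\mathfrak s_1\subset\mathfrak s$.

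Move the origin to a fixed point of $\mathfrak s$, and write $\R^N=v(\mathfrak n)\oplus P$ orthogonally. Both summands are preserved by all $T_M$. The translation parts of $\mathfrak z$ are $\mathfrak s$-invariant, so they lie in $P$. The $\mathfrak n$-gauge symmetry removes the component of $\Phi$ along $v(\mathfrak n)$. The $\mathfrak n$-valued gauge field $B$ then occurs only in
\[
K(B,{*F_{\mathfrak s}})+\tfrac12|v(B)|^2,
\]
where $*F_{\mathfrak s}$ is the dual field strength of $\mathfrak s$. Eliminating $B$ gives a Yang-Mills term of the physical sign for $\mathfrak s_1$. \hfill$\square$

\medskip
\noindent\textbf{Corollary.} \emph{Suppose that there are no scalars, that $\h$ acts faithfully on $W$ and $\psi$ together, and that the hypothesis of (ii) holds. Then every vector is either a neutral abelian one or a gluon of a simple compact Yang-Mills theory, massless or topologically massive. In particular, no vector is charged if $\h$ is abelian.}
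\medskip

\emph{Proof.} Here $\mathfrak k=0$ and the $v_a$ span $\R^N$, so $\mathfrak s\oplus\mathfrak z$ has an open orbit in $P$. Sum $|T_M\Phi+v_M|^2$ over a basis of $\mathfrak s\oplus\mathfrak z$ that is orthonormal for a positive invariant metric. The result is an invariant polynomial on $P$, hence a constant. So all $T_M$ vanish on $P$, which gives the first claim. Moreover, a conjugate of $\mathfrak s$ under $\exp\mathfrak n$ fixes the vacuum and lies in $\h$. If $\h$ is abelian, then $\mathfrak s=\mathfrak n=0$ and all $T_M$ vanish. \hfill$\square$

We can now return to the models of Refs.~\cite{DFHP,Gomes,DelCima}. Let $\h=\mathfrak u(1)$, with generator $Q$ and Chern-Simons coefficient $K(Q,Q)=\theta$. In each of the following three cases, the only vector fields are the gauge field and one complex field of unit charge.

(a) Take a Proca or Maxwell-Chern-Simons-Proca field coupled to a pure Chern-Simons field; this includes the Proca model of Ref.~\cite{Gomes}. Charge conservation forces $f_{abc}=0$. The remaining components are $f_{Q12}=-1/m_+$ and $f_{Q34}=-1/m_-$. By (\ref{proca}), $J_{1234}=1/(\theta M^2)$. For null momenta, $[p_1\cdot(p_2\times p_3)]^2=stu/4$. Eq.~(\ref{jac}) then shows that either
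\begin{equation}
|\cM_{1234}|^2\simeq\frac{stu}{4\theta^2M^4},
\end{equation}
or a contact term makes the growth faster still. The violation is of order $s^3$, one power worse than the one reported in Ref.~\cite{DFHP}. No non-minimal coupling, and no finite set of scalars and fermions, can reduce it.

(b) Take instead a self-dual field of signed mass $m$, again coupled to a pure Chern-Simons field. The brackets are
\[
[Q,X_1]=X_2,\qquad[X_2,Q]=X_1,\qquad[X_1,X_2]=-\frac{Q}{\theta m}.
\]
For $\theta m<0$ this is $\mathfrak{su}(2)$, and one neutral scalar completes the model: it becomes $SU(2)$ Chern-Simons theory broken by a triplet. For $\theta m>0$ it is $\mathfrak{sl}(2,\R)$. This algebra is simple and non-compact, so it has no non-trivial action by Euclidean motions. By (ii), no finite set of scalars and fermions restores tree unitarity for that sign.

(c) Take the charged field of (a), and add a Maxwell term $-F^2/4e^2$ to the gauge field, with $\theta$ possibly zero. Its auxiliary vector $W^0$ has $K(Q,X_0)=1/e$ and $K(X_0,X_0)=0$. For minimal coupling, $f_{abc}=0$ and $\Theta^{QQ}=0$. Hence $J=0$ and the four-point amplitudes are $O(E^2)$. By the corollary, no choice of couplings does better in the absence of scalars. The behaviour $s^2$ of Refs.~\cite{DFHP,DelCima} is therefore optimal over all local interactions.

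With scalars, however, model (c) has a completion for all $m_+>0>m_-$, $e$ and $\theta$. Take $\g=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, with fields $V,V'$ and Chern-Simons coefficients $\kappa<0<\kappa'$ such that $\kappa+\kappa'=\theta$. Let $Q$ be the sum of the two third generators. We need the mass term
\[
\tfrac12\big[\alpha(V_1^2+V_2^2)+\alpha'(V_1'^2+V_2'^2)+\beta(V_3-V_3')^2\big],\qquad
\alpha=-\kappa m_+,\quad\alpha'=-\kappa'm_-,\quad\beta=-e^2\kappa\kappa',
\]
whose coefficients are all positive. The charged masses are then $m_\pm$. With $W^0=\sqrt\beta\,(V_3-V_3')$, the neutral block of $K$ has determinant $\kappa\kappa'/\beta=-1/e^2$. A shift of $A$ by a multiple of $W^0$, and a choice of sign for $W^0$, bring it to the required form.

A complex scalar of isospins $(j,j)$, with an expectation value of squared norm $\beta/j^2$ along the weight $(j,-j)$, produces $\beta$. It also contributes $\beta/2j$ to both $\alpha$ and $\alpha'$. For $j$ large enough, the remainders are positive and are supplied by one real triplet for each factor. A sum of quartic potentials $(|\Phi_l|^2-c_l)^2$, one for each multiplet, has a minimum at this point. By (iii), the resulting theory is tree-unitary.

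We should stress the limits of these statements. They concern tree amplitudes, so the quantization of Chern-Simons levels and the parity anomaly are separate conditions. We have assumed finitely many fields of spin at most 1, and that the gauge invariances of the free action extend to an ordinary Lie gauge symmetry. The last assumption leaves out a minimally coupled complex Maxwell-Chern-Simons field with no Proca term. Once the Proca term discussed in Ref.~\cite{DFHP} is present, that model falls under (a) or (c).

In conclusion, tree unitarity in 3 dimensions singles out the renormalizable Yang-Mills-Chern-Simons-Higgs theories, with possible abelian St\"uckelberg masses. The objection of Ref.~\cite{DFHP} holds for every local interaction as long as the gauge algebra is $\mathfrak u(1)$ and there are no scalars. For the Proca model of Ref.~\cite{Gomes} it holds even with scalars. Massive charged vectors can nevertheless be tree-unitary, and Eq.~(\ref{std}) lists all the ways in which this happens.

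\end{document}
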